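\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Op}{\mathcal{A}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ovl}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diss}{Diss}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}

\title{\sc Asymptotic elasticity and resonance\\ in dynamic perfect plasticity}
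\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamic shakedown theorem bounds the total plastic work in an elastic-perfectly plastic body, provided that some purely elastic response to the loads stays strictly inside the yield surface. It does not say whether the motion of a continuous body then becomes elastic. We prove that it does: every finite energy solution of the dynamic Prandtl--Reuss equations approaches a solution of linear elastodynamics in the energy norm. This holds in any bounded Lipschitz domain of $\R^N,$ $N\ge2,$ for measurable anisotropic coefficients and arbitrary bounded convex constraints on the stress deviator, with no regularity of the loads in time. For periodic loads we show that the hypothesis is sharp, and we compute the limit of $U(t)/t$ for every solution $U.$ Linear growth occurs only at the frequencies of the body regarded as a compressible fluid, and only above a threshold of dry friction type.
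\end{abstract}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: 74C05 (35B34, 35B40, 47H05, 74H40)}}
{\let\thefootnote\relax\footnotetext{Keywords: Perfect plasticity, Dynamic shakedown, Maximal monotone operators, Resonance, Asymptotic behavior}}

\tableofcontents

\section{Introduction}
\label{intro}

We study the large time behavior of the velocity $v$ and the stress $\sigma$ of an elastic-perfectly plastic body $\Omega\subset\R^N.$ They solve the dynamic Prandtl--Reuss system
\begin{align}
\label{eq1}
&\rho\,\dot v-\Div\sigma=f, &&\text{in }(0,\infty)\times\Omega,\\
\label{eq2}
&\A\dot\sigma+\dot p=Ev+g,\qquad \dot p\in N_K(\sigma_D), &&\text{in }(0,\infty)\times\Omega,\\
\label{eq3}
&v=0\text{ on }\Gamma,\qquad\sigma\nu=0\text{ on }\partial\Omega\setminus\Gamma.
\end{align}
Here $\rho$ is the density, $\A$ the compliance tensor, $Ev$ the symmetric gradient and $p$ the plastic strain. The deviator $\sigma_D$ is confined to a bounded convex set $K$ of trace-free matrices, with normal cone $N_K.$ The loads are a body force $f$ and an imposed strain rate $g,$ which accounts for thermal strains and for a prescribed motion of $\Gamma.$ The Cauchy problem is well understood (Duvaut and Lions~\cite{DL}, Anzellotti and Luckhaus~\cite{AL}; see \cite{BC}, \cite{BL} for recent results).

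The basic result for large times is the dynamic shakedown theorem of Ceradini (see his survey~\cite{Ce}), which extends the quasi-static theorem of Bleich and Melan (see Koiter~\cite{Ko}). It states that if some solution of the \emph{elastic} problem with the same loads stays strictly inside $K,$ then the total plastic work is finite. A kinematic counterpart is due to Corradi and Maier~\cite{CM}. These results are usually interpreted as saying that the body eventually responds elastically. For finitely many degrees of freedom, convergence to an elastic motion does follow, by Duhamel's formula. For a continuum of dimension $N\ge2,$ as far as we know, it has not been proved, even when $f=g=0.$

There are two obstacles. First, finite plastic work controls $p$ only as a measure, and a plastic strain that is small as a measure may carry a large elastic energy. Second, the invariance principle for contraction semigroups (Dafermos and Slemrod~\cite{DS}) requires precompact trajectories. Here the resolvent is not compact, because every divergence-free and traction-free stress that is small in $L^\infty$ is an equilibrium of the unloaded body. One must therefore exclude that energy drifts into finer and finer residual stresses, into waves of higher and higher frequency, or into small and fast pieces of the body.

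Our main result, Theorem~\ref{thmshake}, proves convergence in the energy norm under Ceradini's hypothesis alone. The proof starts from the difference $W$ between the solution and the given elastic motion. Since the stress deviators are bounded, the correlation $(W(t+h),W(t))$ can only change at a rate controlled by the dissipation, whatever the lag $h.$ This rules out high time frequencies. A div--curl argument then gives compactness of the stress, and a second use of the correlation gives compactness of the velocity. The use of uniformly convergent correlations goes back to the work of Bruck~\cite{Bru} and Baillon~\cite{Ba} on odd contractions. The div--curl step is a variant for symmetric gradients of a lemma of Conti, Dolzmann and M\"uller~\cite{CDM}, which itself extends that of Murat and Tartar.

We also consider periodic loads beyond the shakedown limit, and ask whether plastic flow suppresses resonance. For scalar wave equations with Ishlinskii hysteresis, periodic solutions were obtained by Krej\v{c}\'{\i}~\cite{Kr}. For \eqref{eq1}--\eqref{eq3}, where the pressure is unconstrained, resonance persists but moves to other frequencies. Theorem~\ref{thmres} gives the exact linear growth rate and the growing profile for every periodic load. Its threshold is an infinite-dimensional form of those of Den Hartog~\cite{DH} and of Frederickson and Lazer~\cite{FL} for a single oscillator.

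The shakedown results are stated in Section~\ref{main}, and those on periodic loads in Section~\ref{periodic}. Section~\ref{strain} contains three lemmas on the plastic strain. In Section~\ref{maxmon} we recall how the problem fits into the theory of maximal monotone operators and derive the dissipation inequalities. The theorems are proved in Sections~\ref{proofshake} and~\ref{proofres}.

We use the following notation. $\M$ is the space of symmetric $N\times N$ matrices with the Frobenius product $\sigma:\tau,$ and $\tau_D=\tau-\frac1N(\tr\tau)I.$ The symmetrized tensor product is $a\odot b,$ and $\nu$ is the outer normal. We write $(\cdot\,,\cdot)$ for the scalar product of $L^2$ and $\|\cdot\|_\beta$ for the norm of $L^\beta.$ For a function $U$ of time and $\eps>0,$ we set $U^\eps(t)=\frac1\eps\int_t^{t+\eps}U(s)\dd s.$

\section{Main results}
\label{main}

The following hypotheses are in force throughout the paper.

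\begin{assum}
\label{ass}
\begin{enumerate}
\item
$N\ge2,$ $\Omega\subset\R^N$ is a bounded connected Lipschitz open set, and $\Gamma$ is a relatively open, possibly empty, subset of $\partial\Omega.$
\item
The scalar $\rho(x)$ and the symmetric linear map $\A(x):\M\to\M$ are measurable, bounded and uniformly positive.
\item
There are $0<r\le R$ such that each $K(x)$ is a closed convex set of trace-free matrices of $\M$ which contains all those of norm at most $r,$ and none of norm larger than $R.$
\end{enumerate}
\end{assum}

This covers the von Mises and Tresca criteria, and arbitrary composites. We set
\begin{align*}
\K&=\big\{\tau\in L^2(\Omega;\M);\ \tau_D(x)\in K(x)\text{ a.e.}\big\},\\
V&=\big\{v\in H^1(\Omega;\R^N);\ v=0\text{ on }\Gamma\big\},\\
\Sigma&=\big\{\tau\in L^2(\Omega;\M);\ \Div\tau\in L^2,\ (\tau,Ev)+(\Div\tau,v)=0\text{ for all }v\in V\big\}.
\end{align*}
The energy space is $H=L^2(\Omega;\R^N)\times L^2(\Omega;\M),$ with $((v,\sigma),(w,\tau))_H=(\rho v,w)+(\A\sigma,\tau).$ A \emph{load} is a function $F=(\rho^{-1}f,\A^{-1}g)\in L^1_{\mathrm{loc}}([0,\infty);H).$

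By Korn's inequality \cite[Section~6.15]{Ci}, $\{v\in L^2;\ Ev\in L^2\}=H^1$ with equivalent norms. Hence $E,$ with domain $V,$ is a closed operator in $L^2,$ and its adjoint is $-\Div$ with domain $\Sigma.$ It follows that
\[
L(v,\sigma)=(\rho^{-1}\Div\sigma,\A^{-1}Ev),\qquad D(L)=V\times\Sigma,
\]
is skew-adjoint in $H.$ An \emph{eigenmode} of frequency $\omega>0$ is a nonzero $\phi\in V$ such that $\A^{-1}E\phi\in\Sigma$ and $-\Div(\A^{-1}E\phi)=\omega^2\rho\phi.$ Since $V$ is compactly embedded in $L^2,$ $H$ is the orthogonal sum of $\ker L$ and of countably many planes, spanned by $(\phi,0)$ and $(0,\A^{-1}E\phi)$ for an eigenmode $\phi,$ on which $e^{tL}$ is a rotation. By Dirichlet's theorem on simultaneous approximation, there is a sequence
\begin{equation}
\label{rec}
t_n\nearrow\infty\quad\text{such that}\quad e^{t_nL}Y\to Y\ \text{ for any }Y\in H.
\end{equation}

\begin{defi}
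\label{defsol}
Let $F$ be a load and let $U=(v,\sigma)\in C([0,\infty);H).$
\begin{enumerate}
\item
$U$ is a \emph{motion} under $F$ if, for any $t\ge0,$
\begin{equation}
\label{balance}
\int_0^t\sigma\dd s\in\Sigma,\qquad\rho\big(v(t)-v(0)\big)=\Div\int_0^t\sigma\dd s+\int_0^tf\dd s.
\end{equation}
Its \emph{plastic strain} $p_U(t)$ is the linear form on $\Sigma$ given by
\begin{equation}
\label{defp}
\langle p_U(t),\tau\rangle=\int_0^t\big[(g,\tau)-(v,\Div\tau)\big]\dd s-\big(\A(\sigma(t)-\sigma(0)),\tau\big).
\end{equation}
\item
A motion is \emph{elastic} if $p_U\equiv0,$ that is, if $U(t)=e^{tL}U(0)+\int_0^te^{(t-s)L}F(s)\dd s.$
\item
A motion is \emph{regular} if it belongs to $W^{1,1}_{\mathrm{loc}}([0,\infty);H).$ Then, for almost every $t,$ $\sigma\in\Sigma$ and $\rho\dot v=\Div\sigma+f,$ and we set $\langle\dot p_U,\tau\rangle=(g-\A\dot\sigma,\tau)-(v,\Div\tau).$
\item
A \emph{strong solution} of \eqref{eq1}--\eqref{eq3} is a regular motion such that, for almost every $t,$
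\begin{equation}
\label{flow}
\sigma(t)\in\K\quad\text{and}\quad\langle\dot p_U(t),\tau-\sigma(t)\rangle\le0\ \text{ for any }\tau\in\Sigma\cap\K.
\end{equation}
\item
$U$ is a \emph{solution} if, on each bounded interval, it is the uniform limit in $H$ of strong solutions whose loads converge to $F$ in $L^1.$
\end{enumerate}
\end{defi}

Inequality~\eqref{flow} is the classical velocity--stress formulation of~\cite[Chapter~V]{DL}. Every solution is a motion, and its stress lies in $\K$ at all times. The \emph{dissipation} of a motion between the times $s$ and $t$ is
\[
\Diss(U;s,t)=\sup\sum_{j=1}^k\langle p_U(s_j)-p_U(s_{j-1}),\tau_j\rangle\in[0,\infty],
\]
where the supremum runs over all partitions $s=s_0<\dots<s_k=t$ and all $\tau_j\in\Sigma\cap\K.$ It is additive over adjacent intervals, and $\Diss(U;s,\infty)$ is its limit as $t\to\infty.$ When it is finite,
\begin{equation}
\label{dual}
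|\langle p_U(t)-p_U(s),\tau\rangle|\le r^{-1}\Diss(U;s,t)\,\|\tau_D\|_\infty\quad\text{for any }\tau\in\Sigma\text{ with }\tau_D\in L^\infty.
\end{equation}
In particular, the distribution $p_U(t)-p_U(s)=E\int_s^tv+\int_s^tg-\A(\sigma(t)-\sigma(s))$ is then a measure on $\Omega,$ of total variation at most $r^{-1}\Diss(U;s,t).$

The next proposition is standard. We include its proof because of the generality of Assumption~\ref{ass}.

\begin{prop}[\textbf{Existence and uniqueness}]
\label{propexi}
Let $H_\K=L^2(\Omega;\R^N)\times\ovl{\Sigma\cap\K},$ the closure being taken in $L^2.$ For any load $F$ and any $U_0\in H_\K,$ there is a unique solution with $U(0)=U_0,$ and it takes its values in $H_\K.$ Two solutions $U,\widetilde U$ under the loads $F,\widetilde F$ satisfy
\begin{equation}
\label{contr}
\|U(t)-\widetilde U(t)\|_H\le\|U(0)-\widetilde U(0)\|_H+\int_0^t\|F-\widetilde F\|_H\dd s.
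\end{equation}
\end{prop}

If $K$ does not depend on $x,$ then $\ovl{\Sigma\cap\K}=\K,$ as one sees by cutting off and mollifying.

\begin{assum}[\textbf{Ceradini's condition}]
\label{assC}
There are $\delta>0$ and an elastic motion $\ovl U=(\ovl v,\ovl\sigma)$ under $F,$ with any initial value, such that $\ovl\sigma(t)+\tau\in\K$ for all $t\ge0$ and all $\tau\in L^2(\Omega;\M)$ with $\|\tau_D\|_\infty\le\delta.$
\end{assum}

\begin{thm}[\textbf{Asymptotic elasticity}]
\label{thmshake}
Let Assumption~$\ref{assC}$ hold, and let $U$ be any solution under $F.$ Then there is a unique elastic motion $U^{\mathrm{el}}$ under $F$ such that
\[
\lim_{t\to\infty}\|U(t)-U^{\mathrm{el}}(t)\|_H=0.
\]
Moreover, the measures $p_U(t)$ converge in total variation as $t\to\infty.$
\end{thm}

We deduce this from a statement that does not involve the flow rule~\eqref{flow}.

\begin{thm}[\textbf{Motions with finite dissipation}]
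\label{thmfin}
Let $W=(w,\varsigma)$ be a motion under the zero load such that $\sup_{t\ge0}\|\varsigma_D(t)\|_\infty<\infty$ and $\Diss(W;0,\infty)<\infty.$ Then $e^{-tL}W(t)$ converges strongly in $H$ as $t\to\infty.$
\end{thm}

\begin{cor}[\textbf{The unloaded body}]
\label{corfree}
Let $F=0.$ For any solution $U$ there is $U_\infty\in H$ such that $\|U(t)-e^{tL}U_\infty\|_H\to0,$ and the stress of $e^{tL}U_\infty$ lies in $\K$ for all $t\ge0.$ All solutions converge in $H$ as $t\to\infty$ if, and only if, no eigenmode $\phi$ satisfies $(\A^{-1}E\phi)_D\in L^\infty.$
\end{cor}

\begin{rmk}
\label{rmkmain}
\begin{enumerate}
\item
If $g=0$ and $f$ does not depend on time, the usual safe load condition gives Assumption~\ref{assC} with $\ovl U=(0,\ovl\sigma)$ constant. The limit is then an equilibrium plus an almost periodic free vibration.
\item
Both alternatives in Corollary~\ref{corfree} occur for a homogeneous isotropic ball, depending on $\Gamma.$ See Remark~\ref{rmkball}.
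\item
Surface tractions are left out only to keep the existence theory short. Remark~\ref{rmktrac} extends Theorem~\ref{thmshake} to strong solutions with tractions.
\end{enumerate}
\end{rmk}

\section{Periodic loads: shakedown limit and resonance}
\label{periodic}

In this section $F$ is a $T$-periodic load, and ``bounded'' means bounded in $H$ on $[0,\infty).$ By~\eqref{contr}, either all solutions under a given load are bounded or none is.

\subsection*{The shakedown limit}

Let $\lambda_\star\in[0,\infty]$ be the supremum of the $\lambda\ge0$ for which some bounded elastic motion under $\lambda F$ has its stress in $\K$ at all times.

\begin{thm}[\textbf{Sharp threshold}]
\label{thmthr}
Let $U$ be a solution under $\lambda F,$ with $\lambda\ge0.$
\begin{enumerate}
\item
If $\lambda<\lambda_\star,$ then $\Diss(U;0,\infty)<\infty$ and $\|U(t)-U^{\mathrm{el}}(t)\|_H\to0$ for some bounded elastic motion $U^{\mathrm{el}}$ under $\lambda F.$
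\item
If $\lambda>\lambda_\star,$ then $U$ is unbounded or $\liminf_{t\to\infty}t^{-1}\Diss(U;0,t)>0.$
\end{enumerate}
\end{thm}

\subsection*{The growth rate of the solutions}

At large amplitudes the bounded deviator is negligible and the body behaves like a fluid. Let $H_0$ be the closed subspace of $H$ formed by the pairs $(v,qI)$ with $q\in L^2(\Omega).$ Let $G$ be the gradient, seen as a closed operator in $L^2$ with the dense domain $\{q;\ qI\in\Sigma\},$ and let $a=\A I:I.$ The \emph{acoustic operator}
\[
L_0(v,qI)=\big(\rho^{-1}Gq,\,-a^{-1}(G^*v)I\big),\qquad v\in D(G^*),\ q\in D(G),
\]
is skew-adjoint in $H_0.$ It generates the system $\rho\dot v=\nabla q,$ $a\dot q=\Div v.$ By \eqref{balance} and~\eqref{defp}, its orbits are exactly the $H_0$-valued motions under the zero load whose plastic strain vanishes on $\theta I$ for all $\theta\in D(G).$ On the space $\Per=\ker(e^{TL_0}-I)$ of periodic acoustic states, we define the mean dissipation and the mean power of the load,
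\[
\Phi(Y)=\frac1T\Diss(e^{\cdot L_0}Y;0,T)\in[0,\infty],\qquad\ell(Y)=\frac1T\int_0^T\big(F(t),e^{tL_0}Y\big)_H\dd t.
\]

\begin{thm}[\textbf{Resonance}]
\label{thmres}
The functional $\frac12\|Y\|_H^2+\Phi(Y)-\ell(Y)$ has a unique minimizer $Y_\star$ on $\Per,$ and any solution under $F$ satisfies
\begin{gather}
\label{res1}
\lim_{t\to\infty}\Big\|\frac{U(t)}t-e^{tL_0}Y_\star\Big\|_H=0,\\
\label{res2}
\lim_{t\to\infty}\frac{\|U(t)\|_H}t=\max\big\{\ell(Y)-\Phi(Y);\ Y\in\Per,\ \|Y\|_H\le1\big\}.
\end{gather}
\end{thm}

\begin{cor}[\textbf{A free von Mises body under a harmonic force}]
\label{corres}
Let $\Omega$ be of class $C^2,$ $\Gamma=\emptyset,$ $\rho=1$ and $\A\tau=\frac1{2\mu}\tau_D+\frac{\tr\tau}{N^2\kappa}I,$ with constants $\mu,\kappa>0.$ Let $K$ be the ball of radius $R$ centered at $0,$ let $g=0$ and let $f=f_0\cos\omega t,$ with $f_0\in L^2(\Omega;\R^N)$ and $\omega>0.$ Set $\mathcal E_\omega=\{\psi\in H^1_0(\Omega);\ -\kappa\Delta\psi=\omega^2\psi\},$ and let $U$ be any solution.
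\begin{enumerate}
\item
If $\mathcal E_\omega=\{0\},$ then $\|U(t)\|_H=o(t).$ If in addition $f_0\in H^1,$ then $\|U(t)\|_H=O(\sqrt t).$
\item
In general,
\begin{equation}
\label{hartog}
\lim_{t\to\infty}\frac{\|U(t)\|_H}t\ge\frac12\max_{\psi\in\mathcal E_\omega,\ \|\nabla\psi\|_2\le1}\Big((f_0,\nabla\psi)-\frac{4R}\pi\|(\nabla^2\psi)_D\|_1\Big),
\end{equation}
with equality if $\mathcal E_{k\omega}=\{0\}$ for all odd $k\ge3.$
\end{enumerate}
\end{cor}

\begin{rmk}
\begin{enumerate}
\item
The resonant frequencies in Corollary~\ref{corres} do not depend on the shear modulus $\mu.$ Suppose that $\mathcal E_\omega\neq\{0\}$ and that $\omega$ is not the frequency of an eigenmode. Then all elastic motions are bounded, while all elastoplastic solutions grow linearly when $f_0$ is a large multiple of $\nabla\psi,$ with $0\neq\psi\in\mathcal E_\omega.$ Plastic flow can thus create a resonance.
\item
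We make no claim for $\lambda=\lambda_\star,$ and we do not decide whether the solutions are bounded when $Y_\star=0.$
\end{enumerate}
\end{rmk}

\section{On the plastic strain}
\label{strain}

\begin{lem}
\label{lemid}
If $U$ is a motion under $F,$ then $U^\eps$ is a regular motion under $F^\eps,$ its stress lies in $\Sigma$ at all times, and $\dot p_{U^\eps}(t)=\eps^{-1}(p_U(t+\eps)-p_U(t)).$ If $U_j=(v_j,\sigma_j),$ $j=1,2,$ are regular motions under $F_j,$ then almost everywhere
\begin{equation}
\label{id}
\frac{\mathrm d}{\mathrm dt}(U_1,U_2)_H=(F_1,U_2)_H+(F_2,U_1)_H-\langle\dot p_{U_1},\sigma_2\rangle-\langle\dot p_{U_2},\sigma_1\rangle.
\end{equation}
\end{lem}

\begin{proof}
For the first assertion, subtract \eqref{balance} and \eqref{defp} at time $t$ from the same identities at time $t+\eps.$ For the second, the definitions give
\[
(\rho\dot v_1,v_2)+(\A\dot\sigma_2,\sigma_1)=(f_1,v_2)+(g_2,\sigma_1)-\langle\dot p_{U_2},\sigma_1\rangle.
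\]
Exchange the indices and add.
\end{proof}

\begin{lem}
\label{lemweak}
Let $(U_n)$ be motions under the same load $F,$ with $\sup_{n,t}\|U_n(t)\|_H<\infty$ and $\Diss(U_n;0,t)\to0$ for any $t>0.$ Then there are a subsequence and an elastic motion $Y$ under $F$ such that $U_n(t)\weak Y(t)$ in $H$ for any $t\ge0.$
\end{lem}

\begin{proof}
We may assume that $U_n(0)$ converges weakly in $H$ and that $U_n$ converges weakly-$\star$ in $L^\infty(0,\infty;H).$ By \eqref{balance}, \eqref{defp} and~\eqref{dual}, $(U_n(t),Z)_H$ converges for any $t$ and any smooth $Z$ with compact support in $\Omega.$ Hence $U_n(t)\weak Y(t)=(y(t),\eta(t))$ for any $t,$ where $Y$ is bounded and measurable. The graph of $\Div$ on $\Sigma$ is weakly closed, so $Y$ satisfies~\eqref{balance}.

Fix $t,$ and set $u=\int_0^ty$ and $e=\A(\eta(t)-\eta(0))-\int_0^tg.$ By \eqref{defp} and~\eqref{dual},
\[
(u,\Div\tau)+(e,\tau)=0\quad\text{for any }\tau\in\Sigma\text{ with }\tau_D\in L^\infty.
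\]
Taking $\tau\in C_c^\infty(\Omega;\M)$ gives $Eu=e,$ so $u\in H^1.$ We may also take any $\tau\in C_c^\infty(\R^N;\M)$ whose support meets $\partial\Omega$ only inside $\Gamma.$ This gives $u\odot\nu=0,$ hence $u=0,$ on $\Gamma.$ Therefore $\int_0^tY\in D(L)$ and $Y(t)=Y(0)+L\int_0^tY+\int_0^tF.$

The difference $Z$ between $Y$ and the elastic motion starting from $Y(0)$ satisfies $Z(t)=L\int_0^tZ.$ Since $L$ is skew-adjoint, $\|\int_0^tZ\|_H$ is constant, and so $Z=0.$
\end{proof}

\begin{lem}
\label{lemdc}
Let $\tau_n\weak0$ in $L^2(\Omega;\M),$ with $\|\Div\tau_n\|_2+\|(\tau_n)_D\|_\infty$ bounded. Assume that $Eu_n=\A\tau_n+\pi_n,$ where $u_n\in L^2(\Omega;\R^N)$ and the $\pi_n$ are measures with $|\pi_n|(\Omega)\to0.$ Then $\tau_n\to0$ in $L^2.$
\end{lem}

\begin{proof}
\textbf{Step 1:} $(\tau_n)$ is bounded in $L^\beta,$ where $\beta=\frac{2N}{N-1}>2.$

Let $\beta'=\frac{2N}{N+1}.$ By Bogovskii's theorem \cite[Theorem~III.3.1]{Ga}, any $\psi\in C_c^\infty(\Omega)$ with zero mean is the divergence of some $z\in C_c^\infty(\Omega;\R^N)$ with $\|z\|_{W^{1,\beta'}}\le C\|\psi\|_{\beta'}.$ Since $W^{1,\beta'}_0\subset L^2,$
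\[
\tfrac1N|(\tr\tau_n,\psi)|=\big|(\Div\tau_n,z)+((\tau_n)_D,Ez)\big|\le C\|\psi\|_{\beta'}.
\]
The mean values of $\tr\tau_n$ are bounded, and Step~1 follows.

Thus $|\tau_n|^2$ is equi-integrable. It remains to show that $\varphi\tau_n\to0$ in $L^2,$ for any ball $B\subset\Omega$ and any $\varphi\in C_c^\infty(B).$ In doing so we may pass to subsequences.

Let $Q$ be the Fourier multiplier on $L^2(\R^N;\M)$ whose symbol $Q(\xi)$ is the orthogonal projection onto $\{\tau\in\M;\ \tau\xi=0\}.$ It is self-adjoint and annihilates symmetric gradients. Its symbol is smooth away from $0$ and homogeneous of degree zero, so $Q$ is of weak type $(1,1)$ by the Calder\'on--Zygmund theorem~\cite{St}.

\textbf{Step 2:} $Q(\varphi\A\tau_n)\to0$ in $L^{\beta'}(B).$

The measures $Eu_n$ are bounded. By the Poincar\'e inequality and the compact embedding in $L^1$ for functions of bounded deformation \cite[Chapter~II]{Te}, we may subtract rigid displacements and assume that $u_n\to u$ in $L^1(B).$ Since $Eu=0,$ we may also subtract $u$ and assume that $u=0.$ Then
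\[
E(\varphi u_n)=\varphi\A\tau_n+\gamma_n,\qquad\gamma_n=\varphi\pi_n+\nabla\varphi\odot u_n,\qquad|\gamma_n|(\R^N)\to0.
\]
Mollify this identity, apply $Q,$ and let the mollification parameter tend to $0.$ We obtain
\[
\big|\{|Q(\varphi\A\tau_n)|>\theta\}\big|\le C\theta^{-1}|\gamma_n|(\R^N)\quad\text{for any }\theta>0.
\]
So $Q(\varphi\A\tau_n)\to0$ in measure. This sequence is bounded in $L^2$ and $\beta'<2,$ which gives Step~2.

\textbf{Step 3:} Conclusion.

We have $|(I-Q(\xi))\tau|\le C|\tau\xi|/|\xi|,$ and $\Div(\varphi\tau_n)$ is bounded in $L^2.$ Hence the frequencies $|\xi|\ge\Lambda$ contribute at most $C/\Lambda$ to $\|(I-Q)(\varphi\tau_n)\|_2.$ The Fourier transforms of $\varphi\tau_n$ are uniformly bounded and tend to $0$ pointwise, so the contribution of $|\xi|\le\Lambda$ tends to $0.$ Thus $(I-Q)(\varphi\tau_n)\to0$ in $L^2.$ With Steps~1 and~2,
\[
(\A\varphi\tau_n,\varphi\tau_n)=\big(Q(\varphi\A\tau_n),\varphi\tau_n\big)+\big(\varphi\A\tau_n,(I-Q)(\varphi\tau_n)\big)\longrightarrow0.\qedhere
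\]
\end{proof}

\section{A maximal monotone operator}
\label{maxmon}

We define a multivalued operator $\Op$ on $H$ as follows: $(z,b)\in\Op(v,\sigma)$ if
\begin{equation}
\label{defA}
\sigma\in\Sigma\cap\K,\quad\rho z=-\Div\sigma,\quad(\A b,\tau-\sigma)\le(v,\Div(\tau-\sigma))\ \text{ for any }\tau\in\Sigma\cap\K.
\end{equation}
The strong solutions of Definition~\ref{defsol} are those of $\dot U+\Op U\ni F.$

\begin{lem}
\label{lemmax}
$\Op$ is maximal monotone and $\ovl{D(\Op)}=H_\K.$
\end{lem}

\begin{proof}
Let $(z_j,b_j)\in\Op(v_j,\sigma_j),$ $j=1,2.$ Testing each inequality with the other stress and adding, we get
\[
\big(\A(b_1-b_2),\sigma_1-\sigma_2\big)\ge\big(v_1-v_2,\Div(\sigma_1-\sigma_2)\big)=-\big(\rho(z_1-z_2),v_1-v_2\big).
\]
So $\Op$ is monotone. Given $(v_0,\sigma_0)\in H,$ the functional $\sigma\mapsto\|(v_0+\rho^{-1}\Div\sigma,\sigma-\sigma_0)\|_H^2$ is convex, continuous and coercive for the graph norm of $\Sigma.$ Let $\sigma$ minimize it on the closed convex set $\Sigma\cap\K,$ and let $v=v_0+\rho^{-1}\Div\sigma.$ The optimality condition reads $(v_0-v,\sigma_0-\sigma)\in\Op(v,\sigma).$ Hence $I+\Op$ is onto and $\Op$ is maximal. Finally, $-LU\in\Op U$ for $U\in V\times(\Sigma\cap\K),$ and $D(\Op)\subset L^2\times(\Sigma\cap\K).$
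\end{proof}

Proposition~\ref{propexi} is now the general existence and contraction theorem for maximal monotone operators (Brezis~\cite[Lemma~3.1 and Theorem~3.4]{Br}). The second estimate below is Ceradini's bound, in our setting.

\begin{lem}
\label{lemdiss}
Any solution $U$ satisfies, for $0\le s\le t,$
\begin{equation}
\label{energy}
\frac12\|U(t)\|_H^2+\Diss(U;s,t)\le\frac12\|U(s)\|_H^2+\int_s^t(F,U)_H.
\end{equation}
Under Assumption~$\ref{assC},$
\begin{equation}
\label{cer}
\Diss(U;0,\infty)\le\frac R{2\delta}\|U(0)-\ovl U(0)\|_H^2.
\end{equation}
\end{lem}

\begin{proof}
Let $U_n=(v_n,\sigma_n)$ be strong solutions under loads $F_n$ which approximate $U$ on $[0,t].$ Under Assumption~\ref{assC}, $W_n=U_n-\ovl U{}^{1/n}$ is a regular motion under $F_n-F^{1/n},$ with plastic strain $p_{U_n}.$ Let $\tau\in\Sigma\cap\K.$ By convexity, $\ovl\sigma^{1/n}+\frac\delta R\tau\in\Sigma\cap\K$ at all times. So \eqref{flow} and~\eqref{id} give
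\[
\frac\delta R\langle\dot p_{U_n},\tau\rangle\le\langle\dot p_{U_n},\sigma_n-\ovl\sigma^{1/n}\rangle=-\frac12\frac{\mathrm d}{\mathrm dt}\|W_n\|_H^2+(F_n-F^{1/n},W_n)_H.
\]
We integrate and let $n\to\infty.$ With $W=U-\ovl U,$ this yields
\begin{equation}
\label{cer2}
\frac\delta R\langle p_U(t)-p_U(s),\tau\rangle\le\frac12\|W(s)\|_H^2-\frac12\|W(t)\|_H^2.
\end{equation}
Summing over a partition gives~\eqref{cer}. Inequality~\eqref{energy} follows in the same way from
\[
\langle\dot p_{U_n},\tau\rangle\le\langle\dot p_{U_n},\sigma_n\rangle=-\frac12\frac{\mathrm d}{\mathrm dt}\|U_n\|_H^2+(F_n,U_n)_H.\qedhere
\]
\end{proof}

\section{Proofs of the shakedown theorems}
\label{proofshake}

\begin{proof}[\bf Proof of Theorem~\ref{thmfin}]
Let $b=\sup_t\|\varsigma_D(t)\|_\infty$ and $m(t)=r^{-1}\Diss(W;t,\infty).$ The function $m$ is nonincreasing and tends to $0.$ For $h\ge0,$ set
\[
c_h(t)=\big(W(t+h),W(t)\big)_H.
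\]

\textbf{Step 1:} $W$ is bounded and uniformly continuous, and
\begin{equation}
\label{corr}
|c_h(t)-c_h(s)|\le2b\,m(s)\quad\text{for any }t\ge s\ge0\text{ and }h\ge0.
\end{equation}
Apply~\eqref{id} to $W^\eps(\cdot+h)$ and $W^\eps.$ By~\eqref{dual},
\[
\Big|\frac{\mathrm d}{\mathrm dt}\big(W^\eps(t+h),W^\eps(t)\big)_H\Big|\le\frac b\eps\big[m(t)-m(t+\eps)+m(t+h)-m(t+h+\eps)\big].
\]
The integral of the right-hand side over $(s,\infty)$ is at most $2b\,m(s).$ Letting $\eps\to0$ gives~\eqref{corr}. The case $h=0$ shows that $W$ is bounded. Since $\|W(t+h)-W(t)\|_H^2=c_0(t+h)+c_0(t)-2c_h(t),$ we also have
\[
\|W(t+h)-W(t)\|_H^2\le\|W(s+h)-W(s)\|_H^2+8b\,m(s)\quad\text{for }t\ge s.
\]
Choosing first $s$ large and then $h$ small proves the uniform continuity. In particular,
\begin{equation}
\label{unif}
\lim_{\eps\to0}\ \sup_{t\ge0}\|W^\eps(t)-W(t)\|_H=0.
\end{equation}

\textbf{Step 2:} Subtraction of the limit.

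Let $(t_n)$ be as in~\eqref{rec}. By Lemma~\ref{lemweak}, along a subsequence, $W(t_n+t)\weak e^{tL}W_\infty$ for some $W_\infty\in H$ and all $t\ge0.$ The stress deviator of $e^{tL}W_\infty$ is then bounded by $b.$ So $W(t)-e^{tL}W_\infty,$ which has the same plastic strain as $W,$ satisfies the hypotheses of the theorem. We rename it $W,$ and rename $2b$ as $b.$ Step~1 still applies, and by~\eqref{rec},
\begin{equation}
\label{wk}
W(t_n+t)\weak0\quad\text{for any }t\ge0.
\end{equation}
We have to prove that $\|W(t)\|_H\to0.$

\textbf{Step 3:} $\varsigma(t_n+t)\to0$ in $L^2,$ for any $t\ge0.$

Fix $t\ge0$ and $\eps>0.$ Let $k_n\ge n$ be arbitrary integers, and set
\[
\tau_n=\varsigma^\eps(t_{k_n}+t)-\varsigma^\eps(t_n+t),\qquad u_n=\int_{t_n+t}^{t_{k_n}+t}w^\eps\dd s.
\]
By~\eqref{wk} and dominated convergence, $\varsigma^\eps(t_n+t)\weak0,$ so $\tau_n\weak0.$ The deviator of $\tau_n$ is bounded by $2b.$ Its divergence is bounded in $L^2,$ because $\Div\varsigma^\eps(s)=\eps^{-1}\rho(w(s+\eps)-w(s)).$ Finally,
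\[
Eu_n-\A\tau_n=\frac1\eps\int_0^\eps\big[p_W(t_{k_n}+t+s)-p_W(t_n+t+s)\big]\dd s
\]
is a measure of total variation at most $m(t_n).$ Lemma~\ref{lemdc} gives $\tau_n\to0$ in $L^2.$ Since $(k_n)$ is arbitrary, $\varsigma^\eps(t_n+t)$ is a Cauchy sequence, and its limit is $0.$ Step~3 follows from~\eqref{unif}.

\textbf{Step 4:} The limit $c(h)=\lim_{t\to\infty}c_h(t),$ which exists by~\eqref{corr}, does not depend on $h.$

Fix $h,$ and let $\eta_n=\int_{t_n}^{t_n+h}\varsigma\dd s\in\Sigma.$ Then $\|(\eta_n)_D\|_\infty\le bh,$ and $\eta_n\to0$ in $L^2$ by Step~3. Moreover, $\Div\eta_n=\rho(w(t_n+h)-w(t_n))$ is bounded in $L^2.$ By Step~3 again,
\[
c(h)-c(0)=\lim_{n\to\infty}\big(W(t_n+h)-W(t_n),W(t_n)\big)_H=\lim_{n\to\infty}\big(w(t_n),\Div\eta_n\big).
\]
For fixed $\eps>0,$ \eqref{defp} and~\eqref{dual} give
\[
\eps\big|\big(w^\eps(t_n),\Div\eta_n\big)\big|\le\big|\big(\A(\varsigma(t_n+\eps)-\varsigma(t_n)),\eta_n\big)\big|+bh\,m(t_n)\xrightarrow[n\to\infty]{}0.
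\]
By~\eqref{unif}, $c(h)=c(0).$

\textbf{Step 5:} Conclusion.

Letting $t\to\infty$ in~\eqref{corr} and using Step~4, we get $c(0)\le c_h(s)+2b\,m(s)$ for all $s,h\ge0.$ Choose $h=t_n-s.$ Then $c_h(s)=(W(t_n),W(s))_H\to0$ by~\eqref{wk}. Hence $c(0)\le2b\,m(s)$ for any $s,$ and so $\lim_{t\to\infty}\|W(t)\|_H^2=c(0)=0.$
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmshake}]
The difference $W=U-\ovl U$ is a motion under the zero load. Its stress deviator is bounded by $2R$ and $p_W=p_U.$ By~\eqref{cer} and Theorem~\ref{thmfin}, $e^{-tL}W(t)$ has a limit $W_\infty,$ and we take $U^{\mathrm{el}}(t)=\ovl U(t)+e^{tL}W_\infty.$ Uniqueness holds because two elastic motions under $F$ remain at a constant distance. The convergence of $p_U(t)$ follows from \eqref{dual} and~\eqref{cer}.
\end{proof}

\begin{rmk}
\label{rmktrac}
Suppose that surface tractions act on $\partial\Omega\setminus\Gamma,$ and let $U,\ovl U\in W^{1,1}_{\mathrm{loc}}([0,\infty);H)$ be an elastoplastic and an elastic solution with the same loads. Then $W=U-\ovl U=(w,\varsigma)$ is a regular motion under the zero load. The flow rule reads $\langle\dot p_W,\tau-\varsigma\rangle\le0$ for all $\tau\in\Sigma$ with $\ovl\sigma+\tau\in\K.$ If $\ovl\sigma$ has the margin $\delta$ of Assumption~\ref{assC}, this gives~\eqref{cer2} for $p_W,$ and Theorem~\ref{thmfin} applies as before.
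\end{rmk}

\begin{proof}[\bf Proof of Corollary~\ref{corfree}]
Theorem~\ref{thmshake} applies with $\ovl U=0$ and $\delta=r.$ By~\eqref{rec}, $U(t_n+t)\to e^{tL}U_\infty,$ so the stress $\eta(t)$ of $e^{tL}U_\infty$ lies in $\K.$ It has a uniformly convergent expansion over distinct frequencies $\omega>0,$
\[
\eta(t)=\eta_0+\sum_\omega\A^{-1}E\big(\phi_\omega\cos\omega t+\phi'_\omega\sin\omega t\big),
\]
where each of $\phi_\omega,\phi'_\omega$ is an eigenmode or zero. Taking the mean values in time of $\eta(t)\cos\omega t$ and $\eta(t)\sin\omega t,$ we see that $\A^{-1}E\phi_\omega$ and $\A^{-1}E\phi'_\omega$ have bounded deviators. If no eigenmode has this property, then $U_\infty\in\ker L$ and $U(t)\to U_\infty.$

Conversely, let $\phi$ be an eigenmode of frequency $\omega$ with this property, scaled so that $\|(\A^{-1}E\phi)_D\|_\infty\le r.$ Then $(\omega\phi\cos\omega t,\A^{-1}E\phi\sin\omega t)$ is a strong solution with no limit.
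\end{proof}

\begin{rmk}
\label{rmkball}
Let $\Omega$ be a ball, with $\rho=1$ and $\A$ constant and isotropic. If $\Gamma=\partial\Omega,$ the eigenmodes are smooth and vibrations may persist. Here is a set $\Gamma$ for which all solutions converge. Let $(x_j)$ be dense in $\partial\Omega.$ Points have zero capacity, so there are Lipschitz functions $\chi_j\ge0,$ equal to $1$ on open balls $B_j\ni x_j,$ with $\sum\|\chi_j\|_{H^1}$ so small that $\zeta=(1-\sum\chi_j)_+$ has a nonzero trace. Let $\Gamma=\partial\Omega\cap\bigcup B_j.$

Suppose that $\phi$ is an eigenmode and that $\tau=\A^{-1}E\phi$ has a bounded deviator. If $\phi\in L^\beta$ with $2\le\beta<\infty,$ then $\tau\in L^\beta$ by the duality argument in Step~1 of Lemma~\ref{lemdc}, so $\phi\in W^{1,\beta}$ by Korn's inequality in $L^\beta.$ Iterating, $\phi\in C(\ovl\Omega).$ As $\Gamma$ is dense, $\phi=0$ on $\partial\Omega.$ By elliptic regularity, $\phi$ is then analytic up to the boundary. Since $\zeta z\in V$ for any smooth $z,$ we have $\zeta\tau\nu=0$ on $\partial\Omega.$ Thus the analytic function $\tau\nu$ vanishes on a set of positive measure, hence on all of $\partial\Omega.$ Holmgren's theorem gives $\phi=0,$ a contradiction.
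\end{rmk}

\begin{proof}[\bf Proof of Theorem~\ref{thmthr}]
Let $\lambda<\lambda_\star.$ Choose $\lambda'>\lambda$ and a bounded elastic motion $Y$ under $\lambda'F$ with stress in $\K.$ By convexity, $\ovl U=\frac\lambda{\lambda'}Y$ satisfies Assumption~\ref{assC} for $\lambda F,$ with $\delta=(1-\frac\lambda{\lambda'})r.$ We conclude by~\eqref{cer} and Theorem~\ref{thmshake}.

Now assume that $U$ is bounded and that $\liminf t^{-1}\Diss(U;0,t)=0.$ Then, for each $n\ge1,$ there is $k_n\in\N$ with $\Diss(U;k_nT,(k_n+n)T)\le1/n.$ Lemma~\ref{lemweak}, applied to $U(k_nT+\cdot),$ gives a bounded elastic motion under $\lambda F.$ Its stress lies in the weakly closed set $\K.$ Hence $\lambda\le\lambda_\star.$
\end{proof}

\section{Proofs of the resonance theorems}
\label{proofres}

We use the following theorem of Pazy~\cite{Pa}: if $P$ is a nonexpansive map from a closed convex subset of a Hilbert space into itself, then $P^nx/n$ converges strongly for any $x$ in this subset.

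\begin{proof}[\bf Proof of Theorem~\ref{thmres}]
For $n\ge1,$ let $U_n(t)=U(nT+t)/(nT).$ This is a motion under $F/(nT).$

\textbf{Step 1:} $U_n\to e^{\cdot L_0}Y_\star$ locally uniformly, for some $Y_\star\in\Per.$

For each $t\ge0,$ the period map of the load $F(t+\cdot)$ is nonexpansive on $H_\K.$ By Pazy's theorem, $U_n(t)$ converges to some $Y(t),$ and clearly $Y(t+T)=Y(t).$ By~\eqref{contr}, for $t\in[0,T]$ and $h>0,$
\[
nT\|U_n(t+h)-U_n(t)\|_H\le\|U(h)-U(0)\|_H+(n+1)\int_0^T\|F(s+h)-F(s)\|_H\dd s.
\]
So the convergence is locally uniform, and $Y$ is a motion under the zero load. The stress deviator of $U_n$ is bounded by $R/(nT),$ so $Y(t)\in H_0.$ By \eqref{energy} and~\eqref{dual}, $p_{U_n}$ vanishes on $\theta I$ for $\theta\in D(G),$ and therefore so does $p_Y.$ Hence $Y(t)=e^{tL_0}Y_\star$ with $Y_\star=Y(0)\in\Per.$ This proves~\eqref{res1}, and it remains to identify $Y_\star.$

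\textbf{Step 2:} $\|Y_\star\|_H^2+\Phi(Y_\star)\le\ell(Y_\star).$

The dissipation is a supremum of expressions which, by~\eqref{defp}, pass to the limit $U_n\to Y.$ Thus
\[
\liminf_{n\to\infty}\frac{\Diss(U;nT,(n+1)T)}{nT^2}\ge\Phi(Y_\star),\qquad\lim_{n\to\infty}\frac1{nT^2}\int_{nT}^{(n+1)T}(F,U)_H=\ell(Y_\star).
\]
Write~\eqref{energy} on $[0,kT],$ divide by $k^2T^2/2,$ and let $k\to\infty.$

\textbf{Step 3:} $(Y_\star,Z)_H\ge\ell(Z)-\Phi(Z)$ for any $Z\in\Per.$

We may assume that $\Phi(Z)<\infty.$ Write $Z(t)=e^{tL_0}Z$ and $Z^\eps=(z,qI).$ Let $\widetilde U=(\widetilde v,\widetilde\sigma)$ be a strong solution under a load $\widetilde F.$ Testing~\eqref{flow} with $\widetilde\sigma\pm qI$ gives $\langle\dot p_{\widetilde U},qI\rangle=0.$ So, by Lemma~\ref{lemid},
\[
\frac{\mathrm d}{\mathrm dt}(\widetilde U,Z^\eps)_H=(\widetilde F,Z^\eps)_H-\langle\dot p_{Z^\eps},\widetilde\sigma\rangle\ge(\widetilde F,Z^\eps)_H-\frac1\eps\Diss(Z;t,t+\eps).
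\]
By additivity and periodicity, the integral of $\eps^{-1}\Diss(Z;t,t+\eps)$ over a period equals $T\Phi(Z).$ We integrate over $[0,kT],$ let $\widetilde U\to U,$ and then let $\eps\to0.$ This gives
\[
\big(U(kT)-U(0),Z\big)_H\ge kT\big(\ell(Z)-\Phi(Z)\big).
\]
Divide by $kT$ and let $k\to\infty.$

\textbf{Step 4:} Conclusion.

Let $J$ be the functional of the theorem. By Step~3 and then Step~2, for any $Z\in\Per,$
\[
J(Z)\ge\tfrac12\|Z-Y_\star\|_H^2-\tfrac12\|Y_\star\|_H^2\ge\tfrac12\|Z-Y_\star\|_H^2+J(Y_\star).
\]
So $Y_\star$ is the unique minimizer. By Step~3, $\ell-\Phi\le\|Y_\star\|_H$ on the unit ball of $\Per.$ By Step~2 and homogeneity, this value is attained at $Y_\star/\|Y_\star\|_H,$ or at $0$ if $Y_\star=0.$ This proves~\eqref{res2}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{corres}]
Here $T=2\pi/\omega,$ $a=1/\kappa$ and $D(G)=H^1_0(\Omega).$ The velocity of a $T$-periodic acoustic motion has the form
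\[
v(t)=v_0+\sum_{k\ge1}\big(\nabla\psi_k\cos k\omega t+\nabla\psi'_k\sin k\omega t\big),\qquad\Div v_0=0,\quad\psi_k,\psi'_k\in\mathcal E_{k\omega}.
\]

If $\mathcal E_\omega=\{0\},$ then $\ell=0$ on $\Per$ and $Y_\star=0.$ If moreover $f_0\in H^1,$ let $\psi\in H^2\cap H^1_0$ solve $\kappa\Delta\psi+\omega^2\psi=-\kappa\Div f_0.$ Then
\[
\widehat U=(\widehat v,\widehat\sigma)=\big(\omega^{-1}(f_0+\nabla\psi)\sin\omega t,\ \psi I\cos\omega t\big)
\]
is a bounded regular motion under $F,$ with $\widehat\sigma\in\Sigma\cap\K$ and $\dot p_{\widehat U}=(E\widehat v)_D.$ By \eqref{flow} and~\eqref{id}, strong solutions under $F$ satisfy $\frac12\frac{\mathrm d}{\mathrm dt}\|U-\widehat U\|_H^2\le R\|(E\widehat v)_D\|_1.$ The integrated inequality extends to all solutions by approximation, as in Lemma~\ref{lemdiss}. This proves the first part.

For $\psi\in\mathcal E_\omega\subset H^2,$ let $Y_\psi=(\nabla\psi,0)\in\Per.$ Its orbit is $(\nabla\psi\cos\omega t,-\omega\psi I\sin\omega t),$ with plastic strain rate $(\nabla^2\psi)_D\cos\omega t.$ Hence
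\[
\|Y_\psi\|_H=\|\nabla\psi\|_2,\qquad\ell(Y_\psi)=\frac12(f_0,\nabla\psi),\qquad\Phi(Y_\psi)=\frac{2R}\pi\|(\nabla^2\psi)_D\|_1,
\]
and \eqref{hartog} follows from~\eqref{res2}.

Finally, the two transformations
\[
(v,q)(t)\mapsto-(v,q)(t+T/2)\quad\text{and}\quad(v,q)(t)\mapsto(v,-q)(-t)
\]
act on the periodic acoustic motions and preserve the norm, $\ell$ and $\Phi.$ They therefore fix the unique minimizer $Y_\star,$ whose velocity thus contains only the terms $\nabla\psi_k\cos k\omega t$ with $k$ odd. If $\mathcal E_{k\omega}=\{0\}$ for odd $k\ge3,$ then $Y_\star=Y_\psi$ for some $\psi\in\mathcal E_\omega.$ The maximum in~\eqref{res2} is attained at a multiple of $Y_\star,$ so equality holds in~\eqref{hartog}.
\end{proof}

\end{document}
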